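\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\db}{\bar\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\spn}[1]{\langle#1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
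\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Discrete conformally flat hypersurfaces and curved flats]
{Discrete conformally flat hypersurfaces\\ and the convergence of discrete curved flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A70; Secondary: 53A31, 37K25}

\begin{document}

\begin{abstract}
We discretise conformally flat hypersurfaces of $S^4$ and Guichard's triply orthogonal systems, and prove that both are governed by discrete curved flats. We then show that, in any reductive symmetric space, a smooth semisimple curved flat on a compact convex coordinate domain is a $C^\infty$ limit of discrete ones, with error quadratic in the mesh. This applies to generic conformally flat hypersurfaces, Guichard systems, $\Omega$-surfaces and Guichard surfaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

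In 1917, Cartan \cite{Car} showed that a conformally flat hypersurface of dimension $p\geq4$ has a principal curvature of multiplicity at least $p-1$. In dimension three there are also \emph{generic} examples, with three distinct principal curvatures. Hertrich-Jeromin \cite{HJ94,HJ96} linked these to the triply orthogonal systems of Guichard \cite{Gui}. A generic hypersurface has canonical curvature line coordinates $u_1,u_2,u_3$, and its conformal development $x$ into $\R^3$ is an orthogonal system whose Lam\'e coefficients $H_a=|\partial_ax|$ satisfy
\begin{equation}\label{eq:guichard}
\epsilon_1H_1^2+\epsilon_2H_2^2+\epsilon_3H_3^2=0,\qquad \epsilon_a=\pm1.
\end{equation}
Conversely, each such \emph{Guichard system} is the development of a one-parameter family of generic hypersurfaces.

The integrable system behind this correspondence is that of \emph{curved flats} \cite{FP,TW,DT}. For a symmetric decomposition $\mathfrak k\oplus\fp$ of a Lie algebra, it can be written
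\begin{equation}\label{eq:cf}
[\d\Phi\wedge\d\Phi]=0,
\end{equation}
where $\Phi$ takes values in $\fp$ \cite{Bur}. The same equation describes Demoulin's $\Omega$-surfaces and Guichard surfaces. Burstall, Cho, Hertrich-Jeromin, Pember and Rossman \cite{BCHPR} discretised these surfaces and identified the resulting nets with discrete $O$-surfaces in the sense of Schief \cite{Sch}. They end by pointing to \eqref{eq:cf}, read on a lattice, as the start of a theory of discrete curved flats.

Two questions arise. The first is what a discrete conformally flat hypersurface or a discrete Guichard system should be. Hertrich-Jeromin and Szewieczek \cite{HS} name discrete conformally flat hypersurfaces as a goal of their work on cyclic systems, but we know of no published definition.

The second is whether such discretisations converge. Approximation theorems are available for hyperbolic problems, such as pseudospherical surfaces and unconstrained orthogonal systems \cite{BMS1,BMS2}, and for minimal surfaces, through circle patterns \cite{BHS}. In general, however, \eqref{eq:cf} is of mixed type, and the discrete initial value problem is very sensitive to its data. The closest result is that of B\"ucking and Matthes \cite{BM}. They approximate real analytic isothermic surfaces near an initial curve, with first order error, and conjecture that second order is attainable.

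\subsection{Manifesto}

We answer both questions. Our definition of conformal flatness uses only M\"obius geometry. Given a principal net in $S^4$, send a vertex to infinity and project its neighbours along the normal. This leaves a figure in Euclidean $3$-space, defined up to similarity. We call the net \emph{conformally flat} if some circular net in $S^3$, its \emph{development}, has the same figure at every vertex. No labelling or spectral parameter is assumed. We prove:
\begin{itemize}
\item The development carries an edge-labelling and satisfies a scalar equation at each corner of each cube. This equation is a discrete form of \eqref{eq:guichard} and defines \emph{discrete Guichard systems}. Conversely, each such system is the development of a one-parameter family of conformally flat nets (Theorem~\ref{th:corr}, Corollary~\ref{th:family}).
\item Discrete Guichard systems are equivalent to discrete curved flats, and so have a family of flat connections (Theorem~\ref{th:GF}).
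\item In any reductive symmetric space, a smooth semisimple curved flat $\Phi$ on a compact convex coordinate domain extends to a family $\Phi^h$, smooth and even in the mesh $h$, that solves the discrete equations exactly (Theorem~\ref{th:approx}). Thus $\Phi^h-\Phi=O(|h|^2)$ in every $C^k$ norm, on the whole domain. Neither analyticity nor smallness is required.
\item Consequently, generic conformally flat hypersurfaces, Guichard systems, $\Omega$-surfaces, Guichard surfaces and linear Weingarten surfaces are limits of nets of the same class (Theorems~\ref{th:cfh} and~\ref{th:omega}).
\end{itemize}

The analytic ingredient is Theorem~\ref{th:dress}: \emph{every} smooth curved flat as above is a $\db$-dressing of the trivial one, with rapidly decreasing data. The dressing method \cite{BC,ZM} is classical, as is the passage to lattices by replacing exponentials with rational functions \cite{DJM,BK,DMS}. So is the view of dressing as a nonlinear form of Ehrenpreis' fundamental principle \cite{Ehr}, which \cite{FL} attributes to Coifman. Our contribution is to show that the method reaches all solutions on a convex domain. The proof combines formal diagonalisation \cite{DS} with a choice of base points modelled on Levinson's \cite{Lev}.

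The approximation theorems assert that approximating nets exist; they do not say that an initial value problem is stable. They also leave out the non-semisimple cases, namely channel hypersurfaces and $\Omega_0$-surfaces.

\subsection{Road map}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:dcf} introduces discrete curved flats in Grassmannians. Section~\ref{sec:geom} develops the geometry of conformally flat nets and Guichard systems. Section~\ref{sec:dress}, which is independent of these, treats smooth curved flats. We discretise them in Section~\ref{sec:approx} and draw the geometric conclusions in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nets and forms}

Our nets are defined on a \emph{box} $\Sigma\subset\Z^N$: a product of finite intervals, each with at least two points. The vertices of a quadrilateral are $i,j,k,l$, in cyclic order. An \emph{edge-labelling} is a function on unoriented edges with equal values on opposite edges of each quadrilateral.

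We use the exterior calculus of \cite[\S2]{BCHPR}. Thus $\d x_{ji}=x_j-x_i$, and closed $1$-forms on $\Sigma$ are exact. With $D_1x=x_k-x_i$ and $D_2x=x_l-x_j$, a bilinear map $b$ gives the product
\begin{equation}\label{eq:prod}
b(\d x\wedge\d x')=\half\bigl(b(D_1x,D_2x')-b(D_2x,D_1x')\bigr).
\end{equation}
We write this as $(\d x\wedge\d x')$, $\d x\curlywedge\d x'$ or $[\d x\wedge\d x']$ when $b$ is an inner product, an exterior product or a Lie bracket.

\subsection{Inverted stars}

View $S^p$ as the projectivised light cone of $\R^{p+1,1}$. Let $f:\Sigma\to S^p$ have a lift $\xi$ with values in one half of the cone, and set $[ij]=\sqrt{-2(\xi_i,\xi_j)}$. At each vertex we have a Euclidean vector space and an affine space over it:
\[
T_i=\xi_i^\perp/\spn{\xi_i},\qquad
\A_i=\{v\mid(v,\xi_i)=-\half\}/\spn{\xi_i}.
\]
The stabiliser of $\xi_i$ in $\mathrm O(p+1,1)$ is identified with the isometry group of $\A_i$, and rescaling $\xi_i$ changes $\A_i$ by a homothety. For $f_j\neq f_i$, put $\xi^i_j=\xi_j/[ij]^2\in\A_i$. Then
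\begin{equation}\label{eq:dist}
|\xi^i_j-\xi^i_l|=\frac{[jl]}{[ij][il]}.
\end{equation}
The points $\xi^i_j$, for $j$ a neighbour of $i$, form the \emph{inverted star} at $i$. The space $\spn{\xi_i,\xi_j}^\perp$ projects isometrically onto both $T_i$ and $T_j$, and this defines an isometry $R_{ji}:T_i\to T_j$.

For a net $x$ in $\R^p$ we use the Euclidean lift and write $|ij|=|x_i-x_j|$ for $[ij]$. Then $\A_i$ and $T_i$ become $\R^p$, the point $\xi^i_j$ becomes
\[
x^i_j=\frac{x_j-x_i}{|x_j-x_i|^2},
\]
and $R_{ji}$ becomes the reflection in $(x_j-x_i)^\perp$. In particular, $R_{ji}$ reverses orientation. We set $d^i_{jl}=|x^i_j-x^i_l|$.

\begin{definition}[Regular and principal nets]
A net $f$ is \emph{regular} if:
\begin{enumerate}
\item the vertices of each quadrilateral are distinct and lie on a circle in the order $i,j,k,l$;
\item at each corner $i$ of each $3$-cube, the three points $\xi^i_j$ given by the edges of the cube are not collinear.
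\end{enumerate}
A \emph{principal net} $(f,\nu)$ is a regular net together with unit vectors $\nu_i\in T_i$ such that $R_{ji}\nu_i=\nu_j$ on each edge.
\end{definition}

For distinct points, condition (1) says that $\xi^i_k$ lies between $\xi^i_j$ and $\xi^i_l$. By \eqref{eq:dist}, this is Ptolemy's equation
\begin{equation}\label{eq:ptolemy}
[ik][jl]=[ij][kl]+[il][jk].
\end{equation}
Suppose that the circle is a Euclidean one of radius $r$, and let $2\beta_{ij}$ be the angle of the arc from $x_i$ to $x_j$ that avoids the other two vertices. If $\tau$ is the unit tangent at $x_i$ pointing along this arc, then
\begin{equation}\label{eq:cot}
x^i_j-x^i_l=\frac{\cot\beta_{ij}+\cot\beta_{il}}{2r}\,\tau,
\end{equation}
and the coefficient is positive. Reflection in the bisector of $x_i,x_j$ preserves the arc and swaps its ends. Therefore, for any regular net,
\begin{equation}\label{eq:tangent}
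R_{ji}(\xi^i_j-\xi^i_l)\ \text{is a positive multiple of}\ \xi^j_i-\xi^j_k.
\end{equation}

\section{Discrete curved flats}\label{sec:dcf}

Let $U=V\oplus W$ be an orthogonal sum of real spaces with non-degenerate inner products, and let $\sigma=1_V\oplus(-1_W)$. Bivectors act by $(X\wedge Y)v=(X,v)Y-(Y,v)X$. An element $P=X\wedge Y$, with $X\in V$ and $Y\in W$, is called \emph{decomposable}, and its \emph{label} is $q=(X,X)(Y,Y)$. Since $P^3=-qP$, its Cayley transform is
\begin{equation}\label{eq:cay}
\Cay(\lambda P):=\frac{1+\lambda P/2}{1-\lambda P/2}
=1+\frac{\lambda P+\lambda^2P^2/2}{1+q\lambda^2/4}.
\end{equation}

\begin{definition}[Discrete curved flat]\label{def:dcf}
A map $\Phi:\Sigma\to V\wedge W$ is a \emph{discrete curved flat} if each $\d\Phi_{ji}$ is decomposable, the labels form an edge-labelling, and $[\d\Phi\wedge\d\Phi]=0$.
\end{definition}

These are $O$-systems \cite{Sch,BCHPR}. Indeed, write $\Phi=\sum x^\alpha\wedge w_\alpha$, for a basis $w_\alpha$ of $W$, and put $g_{\alpha\beta}=(w_\alpha,w_\beta)$. Decomposability says that the $x^\alpha$ are edge-parallel. From
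\[
[X\wedge Y,X'\wedge Y']=(X,X')Y\wedge Y'+(Y,Y')X\wedge X'
\]
we see that $[\d\Phi\wedge\d\Phi]=0$ amounts to
\begin{equation}\label{eq:O}
(\d x^\alpha\wedge\d x^\beta)=0\ \text{for all $\alpha,\beta$},\qquad
\sum g_{\alpha\beta}\d x^\alpha\curlywedge\d x^\beta=0.
\end{equation}

\subsection{Flat connections}

On a quadrilateral, set $P_1=\d\Phi_{ji}$, $P_2'=\d\Phi_{kj}$, $P_2=\d\Phi_{li}$ and $P_1'=\d\Phi_{kl}$, so that $P_1+P_2'=P_2+P_1'$.

\begin{lemma}\label{th:lax}
Suppose that $\d\Phi$ is decomposable and that its labels form an edge-labelling. Then $\Phi$ is a discrete curved flat if and only if, on each quadrilateral and identically in $\lambda$,
\begin{equation}\label{eq:lax}
\Cay(\lambda P_1)\Cay(\lambda P_2')=\Cay(\lambda P_2)\Cay(\lambda P_1').
\end{equation}
\end{lemma}
\begin{proof}
We have $[\d\Phi\wedge\d\Phi]=[P_1,P_2']-[P_2,P_1']$. As $\Cay(\lambda P)=\exp(\lambda P+O(\lambda^3))$, this vanishes when \eqref{eq:lax} holds.

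For the converse, work in the Clifford algebra of $U$, with $v^2=(v,v)$, and identify $X\wedge Y$ with $XY$. There $P^2=-q$, commutators of bivectors are $-2$ times their Lie brackets, and conjugation by $1-\lambda P/2$ acts on $U$ as $\Cay(\lambda P)$. Square $P_1+P_2'=P_2+P_1'$ and use the labelling property: the anticommutator of $P_1,P_2'$ equals that of $P_2,P_1'$. The commutators agree by hypothesis, so that
\begin{equation}\label{eq:skew}
P_1P_2'=P_2P_1'.
\end{equation}
Hence $(1-\lambda P_1/2)(1-\lambda P_2'/2)=(1-\lambda P_2/2)(1-\lambda P_1'/2)$, which gives \eqref{eq:lax}.
\end{proof}

A discrete curved flat therefore has a \emph{frame} $F(\lambda):\Sigma\to\mathrm O(U)$, with
\begin{equation}\label{eq:frame}
F_i(\lambda)^{-1}F_j(\lambda)=\Cay(\lambda\d\Phi_{ji}),
\end{equation}
which is unique up to a factor independent of the vertex.

\begin{lemma}\label{th:circ}
Let $V$ be Euclidean, let $\Phi$ be a discrete curved flat with non-zero labels, and let $x=-\Phi w$ for some $w\in W$. If adjacent edges of a quadrilateral of $x$ are linearly independent, then its vertices are concircular.
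\end{lemma}
\begin{proof}
As $\lambda\to\infty$, the map $\Cay(\lambda\d\Phi_{ji})$ tends to $R_{ji}$ on $V$. Thus \eqref{eq:lax} gives $R_{ji}R_{kj}=R_{li}R_{kl}$. Each side is a non-trivial rotation in the plane of its two edges, through twice the angle between them. So the planes agree, and $x_i,x_k$ subtend the same oriented angle, modulo $\pi$, at $x_j$ and at $x_l$.
\end{proof}

\subsection{Evolution}

\begin{proposition}
Let $P_a=X_a\wedge Y_a$, $a=1,2$, where $V_0=\spn{X_1,X_2}$ and $W_0=\spn{Y_1,Y_2}$ are non-degenerate $2$-planes. If $D=P_1-P_2$ is invertible in the Clifford algebra, then $P_1,P_2$ extend uniquely to a curved flat on a quadrilateral.
\end{proposition}
\begin{proof}
The only solution of \eqref{eq:skew} with $P_1'-P_2'=D$ is $P_a'=D^{-1}P_aD$. Let $\Omega$ be a volume element of $V_0\oplus W_0$. Then $D^2$ and its inverse lie in $\spn{1,\Omega}$, which commutes with bivectors of $V_0\oplus W_0$ and preserves $V_0\wedge W_0$. The even element $DP_aD$ changes sign under reversion and under $\sigma$, so it lies in $V_0\wedge W_0$. Hence so does $P_a'$. Its square is the scalar $P_a^2$, so it is decomposable with the label of $P_a$. Finally, \eqref{eq:skew} and its reverse give $[P_1,P_2']=[P_2,P_1']$.
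\end{proof}

This evolution is a reduction of the skew parallelogram equations, which are multidimensionally consistent in any associative algebra; see \cite[Exercise~6.19]{BS} and \cite[\S2]{HSS}. So, as long as the proposition applies, data on the coordinate axes determine a curved flat on the positive orthant. Further lattice directions then supply Darboux transformations and their permutability.

\section{Conformally flat nets and Guichard systems}\label{sec:geom}

In this section $N=3$. We stereoproject each regular net in $S^3$ from a point that lies on none of its circles.

\subsection{Definitions}

\begin{definition}[Conformally flat net]
Let $(f,\nu)$ be a principal net in $S^4$, with lift $\xi$. A regular net $x:\Sigma\to\R^3$ is a \emph{development} of $(f,\nu)$ if there are similarities $\phi_i:\R^3\to\A_i/\spn{\nu_i}$ such that
\[
\phi_i(x^i_j)=\xi^i_j \mod\nu_i
\]
for all neighbours $j$ of $i$, and the $\phi_i$ all preserve, or all reverse, orientation. Here $\A_i/\spn{\nu_i}$ is oriented by $\nu_i$. We call $(f,\nu)$ \emph{conformally flat} if it has a development.
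\end{definition}

The condition is invariant under M\"obius transformations of $f$ and of $x$. There is a unique lift $\xi$ for which the $\phi_i$ are isometries, and we call it the \emph{flat lift}. We also write $\phi_i:\R^3\to\nu_i^\perp\subset T_i$ for the linear part.

\begin{definition}[Guichard system]
A \emph{Guichard structure} $(q,t)$ on a regular net $x:\Sigma\to\R^3$ consists of an edge-labelling $q$ and, for each quadrilateral parallel to the $ab$-plane, a real number $t_{ab}=-t_{ba}$. We require that, on each quadrilateral,
\begin{equation}\label{eq:G1}
t^2=\bar q:=\frac{q_{ij}|il||jk|+q_{il}|ij||kl|}{|ik||jl|},
\end{equation}
and that, at each corner $i$ of each cube,
\begin{equation}\label{eq:G2}
t_{12}\,d^i_{j_1j_2}+t_{23}\,d^i_{j_2j_3}+t_{31}\,d^i_{j_3j_1}=0.
\end{equation}
Here $j_a$ is the neighbour of $i$ in the cube in direction $a$. A \emph{discrete Guichard system} is a regular net with a Guichard structure whose labels are all non-zero.
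\end{definition}

This too is M\"obius invariant. In terms of the cross-ratio $c=-|ij||kl|/(|il||jk|)$, Ptolemy's equation gives $\bar q=(q_{ij}-c\,q_{il})/(1-c)$. Thus $t$ measures the failure of the quadrilateral to be isothermic for the labelling $q$. By the sine rule, $d^i_{j_1j_2}$ is proportional to the sine of the angle between the circles of the other two faces at $i$.

\subsection{Guichard systems via curved flats}

Let $V=\R^3$ and $W=\R^{2,1}$. Choose a basis $w,\hat w,z$ of $W$ with $w,\hat w$ null, $(w,\hat w)=1$, and $z$ a unit vector orthogonal to both. Let $x$ be regular and let $q$ be an edge-labelling. The decomposable $1$-forms $\Theta$ with labels $q$ and $\Theta w=-\d x$ are exactly
\begin{equation}\label{eq:Y}
\Theta=\d x\wedge Y,\qquad Y=\hat w+yz+\half\Bigl(\frac{q}{|\d x|^2}-y^2\Bigr)w,
\end{equation}
where $y$ is a function on unoriented edges and the product is taken edge by edge. The isometry $\exp(y_0\,w\wedge z)$ of $W$ adds the constant $y_0$ to $y$.

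Consider the following condition at a corner $i$, where $ij$ has direction $a$ and $il$ has direction $b$:
\begin{equation}\label{eq:height}
y_{ij}-y_{il}=t_{ab}\,d^i_{jl}.
\end{equation}

\begin{lemma}\label{th:quad}
On a single quadrilateral, \eqref{eq:height} can be solved at all four corners, for any $t$. Moreover, $\Theta$ is closed with $[\Theta\wedge\Theta]=0$ if and only if \eqref{eq:height} holds at all four corners for some $t$ with $t^2=\bar q$.
\end{lemma}
\begin{proof}
Identify the plane of the quadrilateral with $\C$, so that the vertices run anticlockwise round the circle of radius $r$ about $0$. Let $\gamma=\cot\beta/2r$ on the edges $ij,kl$, and $\gamma=-\cot\beta/2r$ on $jk,li$. By \eqref{eq:cot}, the solutions of \eqref{eq:height} are $y=y_0+t\gamma$. We also have
\[
\gamma^2=\frac1{|\d x|^2}-\frac1{4r^2},\qquad
\gamma\d x=\d x',\quad\text{where}\quad x'=\frac{\sqrt{-1}}{2r}(-x_i,x_j,-x_k,x_l).
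\]
The edge functions whose product with $\d x$ is closed form a $2$-dimensional space, which is therefore spanned by $1$ and $\gamma$. So the $z$-component of $\Theta$ is closed exactly when $y=y_0+t\gamma$. Assume this, and apply an isometry of $W$ to make $y_0=0$.

Let $e_1,\dots,e_4$ be the edges $x_j-x_i,\dots,x_i-x_l$, and put $A_1=|e_1e_3|$, $A_2=|e_2e_4|$. The cross-ratio is negative, so $A_1/\overline{e_1e_3}=-A_2/\overline{e_2e_4}$. Further,
\[
q_{ij}-\bar q=c_0A_1,\qquad q_{il}-\bar q=-c_0A_2,\qquad c_0=\frac{q_{ij}-q_{il}}{A_1+A_2}.
\]
Hence $(q-\bar q)\d x/|\d x|^2$ takes the values $\zeta\bar e_3,\zeta\bar e_4,\zeta\bar e_1,\zeta\bar e_2$, for some $\zeta\in\C$. It is therefore exact, say equal to $\d x^*$; this is the Christoffel dual quadrilateral. The diagonals of $x'$ and $x^*$ are
\[
D_1x'=-\tfrac{\sqrt{-1}}{2r}D_1x,\qquad D_2x'=\tfrac{\sqrt{-1}}{2r}D_2x,\qquad D_ax^*=-\zeta\,\overline{D_ax},
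\]
so that \eqref{eq:prod} gives
\begin{equation}\label{eq:areas}
(\d x\wedge\d x')=0,\qquad
\d x'\curlywedge\d x'=-\frac{\d x\curlywedge\d x}{4r^2},\qquad
\d x\curlywedge\d x^*=0.
\end{equation}
The $\hat w$-, $z$- and $w$-components of $\Theta$ are $\d x$, $t\d x'$ and
\[
\half\Bigl(\frac{t^2}{4r^2}\d x+\d x^*+(\bar q-t^2)\frac{\d x}{|\d x|^2}\Bigr).
\]

If $t^2=\bar q$, then $\Theta$ is closed. The first equation of \eqref{eq:O} holds because the skew form $(\cdot\wedge\cdot)$ vanishes on $\spn{\d x,\d x'}$. The second follows from \eqref{eq:areas}.

If $t^2\neq\bar q$ and $\Theta$ is closed, then $\d x/|\d x|^2$ is closed. This reads
\[
0=\sum1/e_a=(e_1+e_3)\Bigl(\frac1{e_1e_3}-\frac1{e_2e_4}\Bigr),
\]
so $e_1+e_3=0$ and the quadrilateral is a rectangle. By \eqref{eq:areas}, the sum in \eqref{eq:O} is then $(\bar q-t^2)(|e_1|^{-2}+|e_2|^{-2})\,e_1\wedge e_2\neq0$.
\end{proof}

\begin{theorem}\label{th:GF}
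Let $x:\Sigma\to\R^3$ be regular and let $q$ be an edge-labelling. Then $x$ has a Guichard structure $(q,t)$ if and only if $x=-\Phi w$ for a discrete curved flat $\Phi:\Sigma\to\R^3\wedge\R^{2,1}$ with labels $q$. The two are related by $\d\Phi=\Theta$, \eqref{eq:Y} and \eqref{eq:height}.
\end{theorem}
\begin{proof}
Given $\Phi$, Lemma~\ref{th:quad} provides $t$ with \eqref{eq:G1} and \eqref{eq:height}. Summing \eqref{eq:height} round a corner of a cube gives \eqref{eq:G2}.

Conversely, let $(q,t)$ be a Guichard structure. The link of a vertex $i$ is the join of three non-empty finite sets, so it is simply connected, and its triangles are the corners of cubes at $i$. By \eqref{eq:G2}, there are numbers $y^i_j$ on the edges at $i$ that solve \eqref{eq:height} there. They are unique up to a constant depending on $i$. The $1$-form $y^j_i-y^i_j$ is closed, because \eqref{eq:height} is solvable on each quadrilateral. So we can choose the constants to make it vanish, and we obtain a global solution $y$. By Lemma~\ref{th:quad}, $\Theta$ is closed, and a suitable primitive is the required curved flat.
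\end{proof}

\subsection{The Guichard correspondence}

\begin{theorem}\label{th:corr}
Let $x:\Sigma\to\R^3$ be regular.
\begin{enumerate}
\item Let $x$ be a development of $(f,\nu)$, with flat lift $\xi$. Then
\begin{equation}\label{eq:qt}
[ij]^2=\frac{|ij|^2}{1+q_{ij}},\qquad
(\xi^i_j-\xi^i_l,\nu_i)=t_{ab}\,d^i_{jl}
\end{equation}
define a Guichard structure $(q,t)$ on $x$ with $q>-1$.
\item Every Guichard structure on $x$ with $q>-1$ arises in this way, from a conformally flat net that is unique up to M\"obius transformation. If $F$ is a frame of its curved flat, this net is given by
\begin{equation}\label{eq:sym}
\xi=\half F(2)w,\qquad\nu=-F(2)z.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) At the corner $i$ of a quadrilateral, the second formula in \eqref{eq:qt} defines a number $t^i$ with
\begin{equation}\label{eq:split}
\xi^i_j-\xi^i_l=\phi_i(x^i_j-x^i_l)+t^id^i_{jl}\,\nu_i.
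\end{equation}
Apply \eqref{eq:tangent} to both $f$ and $x$, and recall that $R_{ji}\nu_i=\nu_j$. Comparing normal components of unit vectors gives $t^i=t^j$. The same holds along the other edges, so $t$ is well defined on the quadrilateral. Comparing tangential components shows that
\begin{equation}\label{eq:inter}
R^f_{ji}\phi_i=\phi_jR^x_{ji}
\end{equation}
on $x^i_j-x^i_l$. The two faces of a cube along $ij$ supply two independent such vectors. Both sides of \eqref{eq:inter} are isometries $\R^3\to\nu_j^\perp$ with the same effect on orientation, so \eqref{eq:inter} holds on all of $\R^3$.

Now set $L_{ij}=[ij]/|ij|$, for edges and for diagonals. Taking lengths in \eqref{eq:split} at the four corners, and using \eqref{eq:dist}, we find
\begin{equation}\label{eq:L}
\frac{L_{jl}}{\sqrt{1+t^2}}=L_{ij}L_{il}=L_{jk}L_{kl},\qquad
\frac{L_{ik}}{\sqrt{1+t^2}}=L_{ij}L_{jk}=L_{il}L_{kl}.
\end{equation}
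It follows that $L_{ij}=L_{kl}$ and $L_{il}=L_{jk}$. Thus $q=L^{-2}-1$ is an edge-labelling with $q>-1$. In view of \eqref{eq:L}, Ptolemy's equation for $f$ reads
\begin{equation}\label{eq:ptf}
(1+t^2)|ik||jl|=(1+q_{il})|ij||kl|+(1+q_{ij})|il||jk|.
\end{equation}
Subtracting Ptolemy's equation for $x$ gives \eqref{eq:G1}. Finally, \eqref{eq:G2} says that the normal components of the sides of the triangle $\xi^i_{j_1},\xi^i_{j_2},\xi^i_{j_3}$ sum to zero.

(2) Take $\Phi$ from Theorem~\ref{th:GF}, and normalise its frame to be $1$ at some vertex. Since $q>-1$, the frame has no pole for $0\leq\lambda\leq2$. So $F:=F(2)$ takes values in the identity component of $\mathrm O(5,1)$. Define $\xi,\nu$ by \eqref{eq:sym}. From \eqref{eq:cay} and \eqref{eq:Y},
\[
F_i^{-1}F_jw=w-2\,\frac{\d x_{ji}+|ij|^2Y_{ij}}{1+q_{ij}}.
\]
This gives $[ij]^2=|ij|^2/(1+q_{ij})$ and
\[
\xi^i_j=-F_i(x^i_j+y_{ij}z+\hat w).
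\]
Thus $\phi_i(v)=-F_i(v+\hat w)$ is an isometry with the required property, and all the $\phi_i$ have the same effect on orientation. By \eqref{eq:height}, the second formula in \eqref{eq:qt} holds too.

Consequently \eqref{eq:split} and \eqref{eq:L} hold. Equation \eqref{eq:G1} gives \eqref{eq:ptf}, which is Ptolemy's equation for $f=\spn{\xi}$. The second regularity condition is inherited from $x$ by projection, so $f$ is regular. Lastly, $\d\Phi_{ji}$ annihilates $z-y_{ij}w$. Hence $F_i(z-y_{ij}w)=F_j(z-y_{ij}w)$, and this vector is orthogonal to $\xi_i,\xi_j$. It represents both $-\nu_i$ and $-\nu_j$, so $(f,\nu)$ is principal.

For uniqueness, let $(\tilde f,\tilde\nu)$ give the same $(q,t)$. By \eqref{eq:split}, there is an isometry $\A_i\to\tilde\A_i$ that matches the inverted stars, takes $\nu_i$ to $\tilde\nu_i$ and induces $\tilde\phi_i\phi_i^{-1}$. It comes from some $M_i\in\mathrm O(5,1)$ with $M_i\xi_i=\tilde\xi_i$. Each point of $\A_i$ has just one null representative, and $[ij]$ is the same for both nets. So $M_i\xi_j=\tilde\xi_j$ for each neighbour $j$. Thus $M_i$ and $M_j$ agree on $\spn{\xi_i,\xi_j}$. They agree on its orthogonal complement by \eqref{eq:inter} and $R_{ji}\nu_i=\nu_j$. Hence $M$ is constant.
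\end{proof}

Geometrically, $t$ is the tangent of the angle between the circle of a quadrilateral of $f$ and the hyperplanes $\nu^\perp$ at its vertices. Since $(s^2q,st)$ is a Guichard structure whenever $(q,t)$ is, we obtain:

\begin{corollary}[Associated family]\label{th:family}
A discrete Guichard system is the development of a family of mutually M\"obius inequivalent conformally flat nets, one for each $s>0$ with $1+s^2q>0$.
\end{corollary}

\subsection{Limits}

Smooth limits of our nets belong to the classes whose names they bear.

\begin{proposition}\label{th:limits}
Let $x^h$ be nets on cubic lattices of mesh $h\to0$ that converge uniformly, with their first difference quotients, to an immersion $x$ of a domain in $\R^3$.
\begin{enumerate}
\item Suppose that $x^h$ is a development of $(f^h,\nu^h)$, that $f^h$ converges in the same sense to an immersion $f$ into $\R^4$, and that $\nu^h$ converges to a unit normal of $f$. Then $f$ and $x$ induce conformal metrics.
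\item Suppose that $x^h$ is a Guichard system with $q=\epsilon_ah^2$ in direction $a$. Then $x$ is an orthogonal system satisfying \eqref{eq:guichard}.
\end{enumerate}
\end{proposition}
\begin{proof}
After scaling by $h$, the inverted star of $x^h$ tends to the six points $\pm\partial_ax/|\partial_ax|^2$. The projected inverted star of $f^h$ tends to $\pm\partial_af/|\partial_af|^2$. These figures are similar, which proves (1).

For (2), the limit of \eqref{eq:ptolemy} is $|\partial_ax+\partial_bx||\partial_ax-\partial_bx|=H_a^2+H_b^2$, and this forces orthogonality. With $c_a=\epsilon_a/H_a^2$, the squares of the terms in \eqref{eq:G2} tend to $c_1+c_2$, $c_2+c_3$ and $c_3+c_1$. If three real numbers sum to zero, their squares $s_a$ satisfy $\sum s_a^2=2\sum_{a<b}s_as_b$. Here this reads $c_1c_2+c_2c_3+c_3c_1=0$, which is \eqref{eq:guichard}.
\end{proof}

\section{Smooth curved flats via dressing}\label{sec:dress}

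\subsection{Semisimple curved flats}

Now let $U$ be any finite-dimensional real vector space with an involution $\sigma$, and put $\fe=\operatorname{End}(U^\C)$. Let $G\subset\mathrm{GL}(U^\C)$ be a reductive algebraic group, stable under complex conjugation and under conjugation by $\sigma$, with Lie algebra $\fg$. Let $K$ consist of the real elements of $G$ that commute with $\sigma$, and $\fp$ of the real elements of $\fg$ that anticommute with $\sigma$. The \emph{Grassmannian case} is that of Section~\ref{sec:dcf}, where $G=\mathrm O(U^\C)$ and $\fp=V\wedge W$.

Let $B\subset\R^N$ be compact and convex, with $0$ in its interior.

\begin{definition}[Semisimple curved flat]\label{def:ss}
A smooth map $\Phi:B\to\fp$ with $\Phi(0)=0$ is a \emph{semisimple curved flat in normal coordinates} if
\[
\partial_a\Phi=\kappa^{-1}C_a\kappa,\qquad a=1,\dots,N.
\]
Here $\kappa:B\to K$ is smooth with $\kappa(0)=1$, and the $C_a\in\fp$ are commuting diagonalisable constants. The spectrum of $C_a$ is required to lie in $\sqrt{-\epsilon_a}\,\Z$, for some $\epsilon_a=\pm1$.
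\end{definition}

\begin{remark}
This covers, locally, every immersed solution of \eqref{eq:cf} whose tangent spaces are $K$-conjugate to a fixed Cartan subspace $\mathfrak a\subset\fp$; compare \cite{FP,TW}. Indeed, write $\d\Phi=\kappa^{-1}\vartheta\kappa$, with $\vartheta$ valued in $\mathfrak a$. Then $\d\vartheta$ lies in $\mathfrak a\cap[\mathfrak a,\fg]=0$, so the components of $\vartheta$ in any basis are differentials of coordinates. Moreover, $\mathfrak a^\C$ is the Lie algebra of an algebraic torus defined over $\R$, and its real and imaginary cocharacters provide a suitable basis $C_a$.
\end{remark}

Call a function of $\lambda$ \emph{symmetric} if $g(\bar\lambda)=\overline{g(\lambda)}$ and $g(-\lambda)=\sigma g(\lambda)\sigma$. Call a function of $(u,\lambda)$ \emph{negligible} if it is $O(|\lambda|^{-k})$ as $\lambda\to\infty$, for every $k$, uniformly on $B$. We write $\db=\partial/\partial\bar\lambda$.

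The connections $\d+\lambda\d\Phi$ are flat. So there is a \emph{frame} $F:B\times\C\to G$, entire and symmetric in $\lambda$, with $F^{-1}\d F=\lambda\d\Phi$ and $F(0,\lambda)=1$. The frame of the trivial solution $\sum u_aC_a$ is $E=\exp(\lambda\sum u_aC_a)$. For fixed $\lambda$, the maps $m=E^{-1}gF$, with $g\in\fe$, are the solutions of the linear system
\begin{equation}\label{eq:m}
\partial_am=\lambda(m\,\partial_a\Phi-C_am).
\end{equation}
Both $E$ and $F$ may grow exponentially in $\lambda$. We shall find $g(\lambda)$ for which $m$ is bounded and almost holomorphic.

\subsection{A formal solution}

Put $m=\mu\kappa$ and $\omega=\d\kappa\,\kappa^{-1}$. On $\fe$-valued forms, define
\[
\nabla\psi=\sum\d u_a\wedge(\partial_a\psi+\psi\,\omega_a),\qquad
\delta\psi=\sum\d u_a\wedge[C_a,\psi],\qquad
\cD=\nabla+\lambda\delta.
\]
Then \eqref{eq:m} reads $\cD\mu=0$. As $\cD$ is flat for every $\lambda$, we have
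\[
\nabla^2=\delta^2=\nabla\delta+\delta\nabla=0.
\]
Decompose $\fe=\bigoplus\fe_\alpha$ into joint eigenspaces of the $\ad C_a$, and view each weight $\alpha$ as a constant complex $1$-form on $\R^N$. Then $\delta=\alpha\wedge{}$ on $\fe_\alpha$. Let $\Pi$ be the projection onto $\fe_0$. The complex $\alpha\wedge{}$ is exact for $\alpha\neq0$, so any $\psi$ with $\delta\psi=0$ has the form $\Pi\psi+\delta\psi'$. Since $\Pi\delta=0$, we deduce:
\begin{equation}\label{eq:koszul}
\delta\psi=0\quad\Longrightarrow\quad\Pi\nabla\psi=\Pi\nabla\Pi\psi.
\end{equation}

\begin{lemma}\label{th:formal}
We can choose $\kappa$ so that $\cD$ annihilates a formal series $\sum_{k\geq0}\mu_k\lambda^{-k}$, with $\mu_k:B\to\fe$ smooth and $\mu_0=1$.
\end{lemma}
\begin{proof}
If $\mu$ takes values in $\fe_0$, then $\delta\nabla\mu=0$. Applying \eqref{eq:koszul} to $\nabla\mu$ shows that the connection $\Pi\nabla\mu=\d\mu+\mu\,\Pi\omega$ on $\fe_0$ is flat. The projection $\Pi$ is a polynomial in the $\ad C_a$, and it commutes with complex conjugation and with conjugation by $\sigma$. So $\Pi\omega$ takes values in the Lie algebra of $K$. The parallel section $\mu$ with $\mu(0)=1$ therefore lies in $K\cap\fe_0$. Replacing $\kappa$ by $\mu\kappa$, we arrange that $\Pi\omega=0$, and then $\Pi\nabla=\d$ on $\fe_0$-valued forms.

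We now construct $\mu_k$ with $\delta\mu_k=-\nabla\mu_{k-1}$ and $\Pi\nabla\mu_k=0$, starting from $\mu_{-1}=0$ and $\mu_0=1$. Given $\mu_k$, we have $\delta\nabla\mu_k=\nabla^2\mu_{k-1}=0$ and $\Pi\nabla\mu_k=0$. So $\nabla\mu_k=-\delta\mu'$ for some $\mu'$. Then $\delta\nabla\mu'=0$, and \eqref{eq:koszul} shows that $\Pi\nabla\mu'$ is closed. Write it as $\d\mu''$, with $\mu'':B\to\fe_0$, and take $\mu_{k+1}=\mu'-\mu''$.
\end{proof}

\subsection{An exact solution}

Convexity enters in the next step.

\begin{lemma}\label{th:exact}
For $|\lambda|$ large, there is a smooth solution $\mu(u,\lambda)$ of $\cD\mu=0$ such that $\mu\to1$ uniformly as $\lambda\to\infty$ and $\db\mu$ is negligible.
\end{lemma}
\begin{proof}
By Borel's lemma, there is a smooth function $\tilde\mu$ of $(u,1/\lambda)$ whose Taylor series at $1/\lambda=0$ is that of Lemma~\ref{th:formal}. Put $\theta=(\cD\tilde\mu)\tilde\mu^{-1}$. Then $\db\tilde\mu$, $\theta$ and $\db\theta$ are negligible. With $L=\d+\lambda\delta$, we have the product rule
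\begin{equation}\label{eq:leib}
\cD(\eta\mu)=(L\eta)\mu+\eta\,\cD\mu.
\end{equation}
So $\eta\tilde\mu$ is a solution exactly when $L\eta+\eta\theta=0$.

Fix a Gaussian integer $\lambda'$ and let $|\lambda-\lambda'|<1$. For each weight $\alpha$, choose a point $p_\alpha\in B$ at which $\operatorname{Re}(\lambda'\alpha)$ is least. Then $\operatorname{Re}\lambda\alpha(u-p_\alpha)$ is bounded below, for $u\in B$, by a constant independent of $\lambda'$. For any smooth $\eta:B\to\fe$ and $v=u-p_\alpha$, integration along the segment from $p_\alpha$ to $u$ gives
\[
\eta_\alpha(u)=e^{-\lambda\alpha(v)}\eta_\alpha(p_\alpha)
+\int_0^1e^{-(1-s)\lambda\alpha(v)}(L\eta)_\alpha\big|_{p_\alpha+sv}(v)\d s.
\]
Set $\ev\eta=\sum_\alpha\eta_\alpha(p_\alpha)$. In the supremum norm on $B$, we get $\|\eta\|\leq c(|\ev\eta|+\|L\eta\|)$, with $c$ independent of $\lambda'$. For $\lambda'$ large, $\theta$ is small enough to be absorbed:
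\begin{equation}\label{eq:est}
\|\eta\|\leq2c\bigl(|\ev\eta|+\|L\eta+\eta\theta\|\bigr).
\end{equation}

The solutions of $L\eta+\eta\theta=0$ are the maps $E^{-1}gF\kappa^{-1}\tilde\mu^{-1}$, with $g\in\fe$. By \eqref{eq:est}, $\ev$ is injective on this space, and hence bijective onto $\fe$. So there is a unique solution $\eta_{\lambda'}$ with $\ev\eta_{\lambda'}=1$, and it is smooth in $(u,\lambda)$. Both $\eta_{\lambda'}-1$ and $\db\eta_{\lambda'}$ are annihilated by $\ev$, and $L$ commutes with $\db$. Applying \eqref{eq:est} to them yields
\[
\|\eta_{\lambda'}-1\|\leq2c\|\theta\|,\qquad
\|\db\eta_{\lambda'}\|\leq2c\|\eta_{\lambda'}\db\theta\|.
\]

Finally, take a partition of unity $\chi(\lambda-\lambda')$ subordinate to these discs, and put $\eta=\sum\chi(\lambda-\lambda')\eta_{\lambda'}$. The equation is linear and involves no $\lambda$-derivatives, so $\eta$ is again a solution. Both $\eta-1$ and
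\[
\db\eta=\sum\bigl(\db\chi\,(\eta_{\lambda'}-1)+\chi\,\db\eta_{\lambda'}\bigr)
\]
are negligible. Thus $\mu=\eta\tilde\mu$ has the required properties.
\end{proof}

\begin{theorem}\label{th:dress}
Let $\Phi$ be a semisimple curved flat in normal coordinates on $B$, and let $\Lambda>0$. There is a smooth symmetric map $g:\C\to G$, with $g=1$ for $|\lambda|\leq\Lambda$, such that $m=E^{-1}gF$ and $m^{-1}$ are bounded on $B\times\C$ and
\begin{equation}\label{eq:rho}
\rho:=(\db m)m^{-1}=E^{-1}(\db g)g^{-1}E
\end{equation}
is negligible.
\end{theorem}
\begin{proof}
The involutions $\mu\mapsto\overline{\mu(\bar\lambda)}$ and $\mu\mapsto\sigma\mu(-\lambda)\sigma$ preserve the conclusions of Lemma~\ref{th:exact}. By averaging, we may take $\mu$ symmetric.

Next we move $\mu$ into $G$. As $G$ is reductive, there is a $G$-equivariant projection $\fe\to\fg$. By averaging, we may assume that it commutes with complex conjugation and with conjugation by $\sigma$. Let $\fn$ be its kernel. The map $\fn\times G\to\fe$, $(\psi,\mu')\mapsto(1+\psi)\mu'$, is biholomorphic near $(0,1)$. For large $\lambda$, factorise $\mu=(1+\psi)\mu'$ accordingly. Since $\mu'$ is a holomorphic function of $\mu$, equivariant for both involutions, it is symmetric, tends to $1$ and has $\db\mu'$ negligible. By \eqref{eq:leib},
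\[
L\psi+(1+\psi)(\cD\mu')\mu'^{-1}=0.
\]
The first term lies in $\fn$ and the second in $(1+\psi)\fg$. These spaces are complementary for small $\psi$, so $\cD\mu'=0$.

Thus, for large $\lambda$, the map $m=\mu'\kappa$ is a symmetric $G$-valued solution of \eqref{eq:m}, with $m\to\kappa$ and $\db m$ negligible. It equals $E^{-1}gF$, where $g=m(0,\lambda)\to1$. Replace $g$ by $\exp(\chi(|\lambda|)\log g)$, where $\chi$ vanishes on a large interval and equals $1$ near infinity. This extends $g$ to $\C$ and changes $m$ only for $\lambda$ in a compact set.
\end{proof}

By \eqref{eq:m} and \eqref{eq:rho}, all $u$-derivatives of $m^{\pm1}$ grow at most polynomially in $\lambda$, and all $u$-derivatives of $\rho$ are negligible.

\subsection{Unit normals}

For surfaces in $\R^3$ we must also keep track of the Gauss map. In the Grassmannian case, say that $n=n_0+\Phi w$, with $n_0\in V$ and $w\in W$, is a \emph{unit normal} of $\Phi$ if $(n,n)=1$ and $(\d\Phi)n=0$. Then $p=w-\lambda n$ is a linear conserved quantity:
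\begin{equation}\label{eq:cq}
Fp=w-\lambda n_0.
\end{equation}
For large $\lambda$, put $\ell(\lambda)=-\lambda\sqrt{1+(w,w)/\lambda^2}$, so that $\ell^2=(p,p)$.

\begin{lemma}\label{th:normal}
If $\Phi$ has a unit normal, we can arrange in Theorem~\ref{th:dress} that $mp=\ell n_0$ and $\rho n_0=0$ for $|\lambda|$ large.
\end{lemma}
\begin{proof}
Take $m$ as it stood before the cut-off, and put $v=mp/\ell$. Then $(v,v)=1$, $v\to\kappa n$ and $\db v$ is negligible. Also $v(\bar\lambda)=\overline{v(\lambda)}$ and $v(-\lambda)=\sigma v(\lambda)$. By \eqref{eq:cq}, $v=E^{-1}v(0,\lambda)$, so the component of $v$ in the joint kernel of the $C_a$ is independent of $u$. The limit $\kappa n$ lies in this kernel, and hence $\kappa n=n_0$.

Let $S(v)$ be the reflection in $(v+n_0)^\perp$ followed by the reflection in $n_0^\perp$. It is holomorphic in $v$ near $n_0$, with $S(n_0)=1$ and $S(v)v=n_0$. As $En_0=n_0$, we have $S(v)=E^{-1}S(v(0,\lambda))E$. So $S(v)m$ still solves \eqref{eq:m} and has all the other properties of $m$. Use it in place of $m$. Then $mp=\ell n_0$, and applying $\db$ gives $\rho n_0=0$.
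\end{proof}

\section{Approximation}\label{sec:approx}

\subsection{Discrete curved flats in symmetric spaces}

Let $C\in\fp$ be diagonalisable with spectrum in $\sqrt{-\epsilon}\,\Z$, and let $h$ be real. For $|h\lambda|<2$, set
\[
\varphi(\lambda,h)=\sum_{k\geq0}\frac{(-\epsilon h^2/4)^k\lambda^{2k+1}}{2k+1},\qquad
\Gamma_{C,h}(\lambda)=\exp\bigl(h\varphi(\lambda,h)C\bigr).
\]
For $h\neq0$, put $\lambda_0=2/(h\sqrt{-\epsilon})$. On the eigenspace of $C$ with eigenvalue $k\sqrt{-\epsilon}$, the map $\Gamma_{C,h}$ acts by $\bigl((\lambda_0+\lambda)/(\lambda_0-\lambda)\bigr)^k$. So it extends to a symmetric rational map into $G$, holomorphic on $\C\cup\{\infty\}$ away from $\pm\lambda_0$.

\begin{definition}[Factors and discrete curved flats]\label{def:gen}
A \emph{factor of type $(C,h)$} is a symmetric holomorphic map $\Gamma:(\C\cup\{\infty\})\setminus\{\pm\lambda_0\}\to G$, with $\Gamma(0)=1$, which near each of $\pm\lambda_0$ has the form $g_1\Gamma_{C,h}g_2$, for $g_1,g_2$ holomorphic into $G$.

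A \emph{discrete curved flat in $\fp$} is a net $\Phi=\partial_\lambda F|_{\lambda=0}$, where the $F_i$ are symmetric, $G$-valued and holomorphic near $\lambda=0$, with $F_i(0)=1$. We require that $F_i^{-1}F_j$ be a factor on each positively directed edge, of the same type on opposite edges of each quadrilateral.
\end{definition}

Together with Lemma~\ref{th:lax}, the next lemma shows that, for decomposable $C$, these nets satisfy Definition~\ref{def:dcf}.

\begin{lemma}\label{th:factor}
In the Grassmannian case, let $C$ be decomposable with label $\epsilon=\pm1$. Then each factor of type $(C,h)$ is $\Cay(\lambda P)$, for some decomposable $P$ with label $\epsilon h^2$.
\end{lemma}
\begin{proof}
The non-zero eigenvalues $\pm\sqrt{-\epsilon}$ of $C$ are simple. So a factor $\Gamma$ has simple poles at $\pm\lambda_0$, with residues of rank one. Writing $q=\epsilon h^2=-4/\lambda_0^2$, we have
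\[
\Gamma=1+\frac{\lambda P+\lambda^2Q/2}{1+q\lambda^2/4},
\]
and $Z=P+\lambda_0Q/2$ has rank one. Symmetry and orthogonality show that $P\in V\wedge W$, that $Q$ preserves $V$ and $W$, and that $Q+Q^*=2P^2$.

If $P=0$, then $Z$ is skew of rank one, which is impossible. So the off-diagonal blocks of $Z$, which are those of $P$, have rank one, and $P=X\wedge Y\neq0$. Write $Z=v(v',\cdot)$. The off-diagonal blocks show that the $V$-components of $v,v'$ are parallel to $X$, and their $W$-components to $Y$. Hence $Q$ is self-adjoint and $Q=P^2$. With respect to $X,Y$ and the functionals $(X,\cdot),(Y,\cdot)$, the matrix of $Z$ is now
\[
\begin{pmatrix}-\lambda_0(Y,Y)/2&-1\\1&-\lambda_0(X,X)/2\end{pmatrix}.
\]
Its determinant vanishes, so $(X,X)(Y,Y)=q$. Now compare with \eqref{eq:cay}.
\end{proof}

\subsection{The approximation theorem}

Let $e_a$ be the standard basis of $\R^N$. A mesh is a vector $h=(h_1,\dots,h_N)$.

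\begin{theorem}\label{th:approx}
Let $\Phi$ be a semisimple curved flat in normal coordinates on $B$, with frame $F$, and let $\Lambda>0$. There are $h_0>0$ and a smooth map $F^h(u,\lambda)\in G$, defined for $u\in B$, $|h|<h_0$ and $|\lambda|<\Lambda$, holomorphic and symmetric in $\lambda$, such that:
\begin{enumerate}
\item $F^0=F$, $F^h(u,0)=1$, and $F^h$ is even in each $h_a$;
\item if $h_a\neq0$ and both $u$ and $u+h_ae_a$ lie in $B$, then $F^h(u)^{-1}F^h(u+h_ae_a)$ is a factor of type $(C_a,h_a)$.
\end{enumerate}
Thus, when all $h_a>0$, the map $\Phi^h=\partial_\lambda F^h|_{\lambda=0}$ is a discrete curved flat on the points of $B$ in any translate of $\prod h_a\Z$. For every $k$,
\[
\|\Phi^h-\Phi\|_{C^k(B)}\leq c_k|h|^2,
\]
and the same holds for $F^h-F$ at each $\lambda$.

If $\Phi$ has a unit normal $n_0+\Phi w$, we can also arrange that $n^h=n_0+\Phi^hw$ has unit length and that $F^h(w-\lambda n^h)=w-\lambda n_0$.
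\end{theorem}

\begin{proof}
Take $g,m,\rho$ from Theorem~\ref{th:dress}. We modify $\rho$ and then solve for a new $m$.

\emph{The new data.} Let $\varphi_a$ be the function $\varphi(\lambda,h_a)$ with $\epsilon=\epsilon_a$, and put
\[
J=\exp\sum u_a(\varphi_a-\lambda)C_a,\qquad
\chi^h(\lambda)=\chi(|h|^2|\lambda|^4).
\]
Here $\chi$ is smooth, equal to $1$ on $(-\infty,\half]$ and to $0$ on $[1,\infty)$. Assume that $|h|\leq1$. On the support of $\chi^h$ we have $|h\lambda|\leq1$ and $|\varphi_a-\lambda|\leq c|h|^2|\lambda|^3\leq c$. So $J^{\pm1}$ is bounded there. Each $(u,h)$-derivative of $J^{\pm1}$ or $\chi^h$ is bounded there by a constant times a power of $1+|\lambda|$. Define
\[
\rho^h=\chi^hJ^{-1}\rho J,\qquad \Delta=m^{-1}(\rho^h-\rho)m,
\]
where $\rho^h$ is extended by zero. Both are smooth and $\fg$-valued, and $\Delta$ and all its $(u,h)$-derivatives are negligible, uniformly in $h$. Hence $(u,h)\mapsto\Delta$ is a smooth map into the Banach space $\mathcal B$ of continuous functions $\psi:\C\to\fe$ with $(1+|\lambda|)^2\psi$ bounded. This map is even in each $h_a$ and vanishes at $h=0$.

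\emph{The $\db$-problem.} The Cauchy transform
\[
(T\psi)(\lambda)=\frac1\pi\int_\C\Bigl(\frac1{\lambda-\zeta}+\frac1\zeta\Bigr)\psi(\zeta)\d A(\zeta)
\]
is bounded from $\mathcal B$ to the bounded continuous functions. It satisfies $\db T\psi=\psi$ and $(T\psi)(0)=0$. For small $h$, the Neumann series solves $\eta=1+T(\Delta\eta)$. The solution is uniformly close to $1$, smooth in $(u,h)$, even in each $h_a$, and equal to $1$ at $h=0$. It is smooth in $\lambda$ by elliptic regularity, since $\db\eta=\Delta\eta$. Thus $m^h=m\eta$ is bounded, with bounded inverse, and
\begin{equation}\label{eq:dbar}
\db m^h=\rho^hm^h,\qquad m^h(u,0)=1.
\end{equation}

If $m'$ is another bounded solution, then $(m^h)^{-1}m'$ is bounded and entire, so $m'=m^h$. Both symmetries preserve \eqref{eq:dbar}, and therefore $m^h$ is symmetric. Being reductive, $G$ is the stabiliser of a vector $v$ in some rational representation of $\mathrm{GL}(U^\C)$ \cite[Chapter~1]{Gro}. Since $\Delta\in\fg$, the bounded function $\eta^{-1}\cdot v$ is entire, and so equals $v$. Hence $\eta$ and $m^h$ take values in $G$.

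\emph{The frame.} Shrink $h_0$ so that $h_0\Lambda<2$, and set $F^h=EJm^h$ for $|\lambda|<\Lambda$. On this disc $\rho^h=0$ and $Em=F$. So $F^h$ is holomorphic in $\lambda$ and satisfies (1).

Let $u'=u+h_ae_a$. Since $EJ=\exp\sum u_b\varphi_bC_b$, replacing $u$ by $u'$ multiplies $EJ$ by $\Gamma_a:=\Gamma_{C_a,h_a}$. From \eqref{eq:rho} we get $\rho^h(u')=\Gamma_a^{-1}\rho^h(u)\Gamma_a$. Together with \eqref{eq:dbar}, this shows that
\[
\Gamma:=m^h(u)^{-1}\,\Gamma_a\,m^h(u')
\]
is holomorphic on $\C$ away from the two singular points of $\Gamma_a$. These have modulus $2/|h_a|>|h|^{-1/2}$, and $m^h$ is holomorphic for $|\lambda|>|h|^{-1/2}$. Being bounded with bounded inverse, $m^h$ is holomorphic and $G$-valued at $\infty$ too. So $\Gamma$ is a factor of type $(C_a,h_a)$. It equals $F^h(u)^{-1}F^h(u')$ for $|\lambda|<\Lambda$, which proves (2). The estimates follow from (1) and Taylor's theorem.

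\emph{The normal.} Let Lemma~\ref{th:normal} hold for $|\lambda|>\Lambda'\geq\Lambda$, and shrink $h_0$ so that $\chi^h=1$ for $|\lambda|\leq\Lambda'+1$. Define
\[
s=J^{-1}mp\quad\text{for }|\lambda|<\Lambda'+1,\qquad s=\ell n_0\quad\text{for }|\lambda|>\Lambda'.
\]
These agree on the overlap, since $Jn_0=n_0$. In both regions $\db s=\rho^hs$. Therefore $p^h=(m^h)^{-1}s$ is entire, of at most linear growth, with $p^h(0)=w$. Write $p^h=w-\lambda n^h$. For $|\lambda|<\Lambda$, we have $F^hp^h=Emp=w-\lambda n_0$. Differentiating at $\lambda=0$ gives $n^h=n_0+\Phi^hw$, and taking inner products gives $(n^h,n^h)=1$.
\end{proof}

\section{Approximation of hypersurfaces and surfaces}\label{sec:appl}

From now on $B$ is a product of compact intervals, all $h_a$ are positive, and $\Sigma_h=B\cap\prod h_a\Z$. No bound on the ratios $h_a/h_b$ is needed. We say that nets on $\Sigma_h$ \emph{converge to second order} to a smooth map if they are restrictions of smooth maps on $B$ that differ from it by $O(|h|^2)$ in every $C^k$ norm.

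\subsection{Conformally flat hypersurfaces and Guichard systems}

Let $f$ be a smooth hypersurface in $S^4$ with three distinct principal curvatures, and let $x$ be an immersion into $\R^3$ inducing a conformal metric. Let $\xi$ be the lift of $f$ with $|\d\xi|^2=|\d x|^2$. We use the following facts from \cite{HJ96}; see also \cite[\S2]{DT}. The normal bundle of $\xi$ in $\R^{5,1}$ is flat. Its curvature normals $v_1,v_2,v_3$ are mutually orthogonal and non-null. There are curvature line coordinates in which each $|\partial_ax|^2(v_a,v_a)$ is constant. We scale the coordinates so that these constants are $4\epsilon_a=\pm4$, and call them \emph{Guichard coordinates}. Every smooth solution of \eqref{eq:guichard} on a simply connected domain is the development of such a hypersurface \cite{HJ94}.

\begin{theorem}\label{th:cfh}
Let $f:B\to S^4$ be a smooth generic conformally flat hypersurface in Guichard coordinates, with development $x:B\to\R^3$. For small $h$, there are conformally flat nets $(f^h,\nu^h)$ on $\Sigma_h$ whose developments $x^h$ are discrete Guichard systems with labels $\epsilon_ah_a^2$. The nets $f^h$, $\nu^h$ and $x^h$ converge to second order to $f$, its unit normal and $x$.

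In particular, every smooth Guichard system on $B$ is a second order limit of discrete ones.
\end{theorem}
\begin{proof}
Let $V=\R^3$ and $W=\R^{2,1}$. Define an orthogonal frame $\hat F$ as follows. On $V$, put $\hat F\d x=-\d\xi$. On $W$, let $\hat F$ be a parallel trivialisation of the normal bundle with $\hat Fw=2\xi$. After a M\"obius transformation, $\hat F(0)=1$. The form $\hat F^{-1}\d\hat F$ takes values in $V\wedge W$, so it is closed by the Maurer--Cartan equation. Write it as $2\d\Phi$, with $\Phi(0)=0$. Then
\[
\partial_a\Phi=\partial_ax\wedge Y_a,\qquad Y_a=-\half\hat F^{-1}v_a,\qquad x=x(0)-\Phi w.
\]
The vectors $\partial_ax/H_a$ and $H_aY_a$ form orthonormal frames of $V$ and $W$, and the map taking them to their values at $0$ is a gauge $\kappa$ as in Definition~\ref{def:ss}. So $\Phi$ is a semisimple curved flat in normal coordinates, each $C_a$ is decomposable with label $\epsilon_a$, and $\hat F=F(2)$.

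Apply Theorem~\ref{th:approx} with $\Lambda=3$. By Lemmas~\ref{th:factor} and~\ref{th:lax}, $\Phi^h$ is a discrete curved flat on $\Sigma_h$, with labels $\epsilon_ah_a^2$ and frame $F^h$. Put $x^h=x(0)-\Phi^hw$. Its edges in direction $a$ are $h_a(\partial_ax+O(|h|))$. So, for small $h$, its quadrilaterals are circular by Lemma~\ref{th:circ} and convex, and the three edges at each corner are independent. Thus $x^h$ is regular, and it is a Guichard system by Theorem~\ref{th:GF}. By Theorem~\ref{th:corr}, it is a development of $f^h=\spn{F^h(2)w}$, with normal $\nu^h=-F^h(2)z$. Convergence follows from that of $\Phi^h$ and $F^h(2)$.
\end{proof}

\subsection{\texorpdfstring{$\Omega$}{Omega}-surfaces and Guichard surfaces}

Let $x:B\to\R^3$ be a smooth surface without umbilics, in curvature line coordinates, with Gauss map $n$. Suppose that $x$ and $n$ belong to a finite family of smooth maps $x^\alpha:B\to\R^3$ with $\partial_ax^\alpha\parallel\partial_ax$ and
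\begin{equation}\label{eq:Osurf}
\sum g_{\alpha\beta}\d x^\alpha\curlywedge\d x^\beta=0,
\end{equation}
for a constant non-degenerate symmetric matrix $(g_{\alpha\beta})$. The main examples \cite[\S8]{BCHPR} are:
\begin{itemize}
\item $\Omega$-surfaces, for which $\d x\curlywedge\d\check x+\d n\curlywedge\d\check n=0$ \cite[Theorem~5.1]{Pem};
\item Guichard surfaces, for which $\d x\curlywedge\d\check x+\d n\curlywedge\d n=0$;
\item non-tubular linear Weingarten surfaces, for which the family is $x,n$.
\end{itemize}
Let $W$ have a basis $w_\alpha$ with Gram matrix $(g_{\alpha\beta})$, and put $\Phi=\sum(x^\alpha-x^\alpha(0))\wedge w_\alpha$. Then $\partial_a\Phi=\partial_ax\wedge Y_a$, and \eqref{eq:Osurf} says that $(Y_1,Y_2)=0$. Pairing $\partial_2\partial_1\Phi=\partial_1\partial_2\Phi$ with $\partial_a\Phi$ shows that the label
\[
q_a=\sum g_{\alpha\beta}(\partial_ax^\alpha,\partial_ax^\beta)
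\]
depends on $u_a$ alone. We assume that $q_1,q_2$ never vanish, which excludes the degenerate $\Omega_0$ case. We then reparametrise so that $q_a=\epsilon_a=\pm1$.

\begin{theorem}\label{th:omega}
For small $h$, there are edge-parallel nets $x^{\alpha,h}$ on $\Sigma_h$ that converge to second order to the $x^\alpha$, such that $(x^h,n^h)$ is a principal net, \eqref{eq:Osurf} holds exactly, and
\begin{equation}\label{eq:labels}
\sum g_{\alpha\beta}(\d x^{\alpha,h},\d x^{\beta,h})=\epsilon_ah_a^2
\end{equation}
on edges in direction $a$.
\end{theorem}
\begin{proof}
The vectors $Y_1,Y_2$ are orthogonal and non-null. Since $B$ is contractible, their normalisations extend to a smooth orthonormal frame of $W$. Together with the principal frame of $x$, this gives $\kappa$ as in Definition~\ref{def:ss}. Moreover, $n=n(0)+\Phi w$ for a suitable $w\in W$, and this is a unit normal of $\Phi$.

Apply Theorem~\ref{th:approx}, and define $x^{\alpha,h}$ by $\Phi^h=\sum(x^{\alpha,h}-x^\alpha(0))\wedge w_\alpha$. Lemmas~\ref{th:factor} and~\ref{th:lax}, with \eqref{eq:O}, show that these nets are edge-parallel and satisfy \eqref{eq:Osurf} and \eqref{eq:labels}. As in the previous proof, $x^h$ is regular.

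We know that $n^h$ has unit length and that, with $P=\d\Phi^h_{ji}$,
\[
(1+\lambda P/2)(w-\lambda n^h_j)=(1-\lambda P/2)(w-\lambda n^h_i).
\]
The coefficient of $\lambda^2$ gives $P(n^h_i+n^h_j)=0$. So $n_i^h+n_j^h$ is orthogonal to $\d x^h_{ji}$, while $n^h_j-n^h_i$ is parallel to it. Thus $n^h_j=R_{ji}n^h_i$.
\end{proof}

In the Guichard and linear Weingarten cases, \eqref{eq:Osurf} is the definition of the corresponding nets in \cite[Definition~7.1, Example~7.5]{BCHPR}. In the $\Omega$ case, write $\d n^h=-k\d x^h$ on each edge. Then \eqref{eq:labels} gives $\d\check x^h\neq k\d\check n^h$. Together with \eqref{eq:Osurf}, this is the characterisation of $\Omega$-nets in \cite[Theorem~6.5]{BCHPR}, where principal curvatures are taken to be non-zero.

The Legendre lift is also regular in the sense of \cite{BCHPR}. Indeed, there are no umbilics, so $k$ differs on adjacent edges of a quadrilateral once $h$ is small. Its four curvature spheres then span the contact elements at two opposite vertices. These have no sphere in common, because the corresponding diagonals of $x^h$ and $n^h$ are not parallel. We conclude:

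\begin{corollary}
On a compact curvature line rectangle, let a smooth surface have distinct, non-zero principal curvatures. If it is a non-degenerate $\Omega$-surface, a non-degenerate Guichard surface or a linear Weingarten surface that is not tubular, then it is a second order limit of nets of the same class. The associate surfaces are approximated at the same time.
\end{corollary}

\end{document}
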